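\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf{1}}

\title{Small-Set Expansion, Hypercontractivity, and Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Barak, Brand\~ao, Harrow, Kelner, Steurer and Zhou that characterizes small-set expanders by the $2\to q$ norm of their top eigenspace. There are two results.
\begin{enumerate}
\item We prove the hard direction of their theorem from scratch in under a page, using only the inequalities of Markov, Jensen and Cauchy--Schwarz. The proof also gives more. For every real $q\ge2$, if all sets of measure at most $\delta$ have expansion at least $1-\lambda^q/32$, then the span of the eigenfunctions with eigenvalue at least $\lambda$ has $2\to q$ norm at most $\sqrt2\,\delta^{-(q-2)/2q}$.
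\item We give examples showing that the exponents of $\lambda$ and $\delta$ in this statement are optimal for every $q\ge3$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Equip the real functions on a finite set $V$ with the norms $\norm{f}_q=(\E|f|^q)^{1/q}$, where the expectation is uniform. If $P$ is the orthogonal projector onto a subspace $W$, its \emph{$2\to q$ norm} is
\[
\norm{P}_{2\to q}=\max_{\norm f_2\le1}\norm{Pf}_q=\max_{f\in W,\ \norm f_2\le1}\norm f_q .
\]
For $q>2$ this measures how sharply a function in $W$ can peak. For instance, the indicator $f$ of a set of measure $\delta$ has $\norm f_q/\norm f_2=\delta^{-(q-2)/2q}$.

A graph is a \emph{small-set expander} if a random step from any small set of vertices is very likely to leave it. A standard way to establish this property is to bound the $2\to q$ norm of the span of the graph's top eigenfunctions (see, e.g., \cite{KV05}). Barak et al.\ \cite{BBHKSZ12} proved that this method is complete: every sufficiently good small-set expander satisfies such a bound. They deduced that the $2\to q$ norm is hard to approximate under the Small-Set Expansion Hypothesis of \cite{RS10}.

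This equivalence is the first of the three results announced in \cite{BBHKSZ12}, and it is the theorem we reprove. We do not treat their results on sum-of-squares relaxations and tensor norms.

\section{Our Results}

Let $G$ be a regular graph on $V$, identified with its random-walk matrix. Loops and parallel edges are allowed. Write $P_{\ge\lambda}(G)$ for the projector onto the span of the eigenfunctions with eigenvalue at least $\lambda$. Let $\mu(S)=|S|/|V|$, and let $(x,y)$ be a uniformly random directed edge. Put
\[
\Phi_G(\delta)=\min_{0<\mu(S)\le\delta}\Pr[\,y\notin S\mid x\in S\,],
\]
with $\Phi_G(\delta)=1$ if there is no such set $S$.

\subsection{The equivalence}

\begin{theorem}\label{thm:main}
Let $G$ be a regular graph, let $\lambda,\delta,\varepsilon>0$, and let $q\ge2$ be real.
\begin{enumerate}
\item If $\norm{P_{\ge\lambda}(G)}_{2\to q}\le\varepsilon\,\delta^{-(q-2)/2q}$, then $\Phi_G(\delta)\ge1-\lambda-\varepsilon^2$.
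\item If $\Phi_G(\delta)\ge1-\lambda^q/32$, then $\norm{P_{\ge\lambda}(G)}_{2\to q}\le\sqrt2\,\delta^{-(q-2)/2q}$.
\end{enumerate}
\end{theorem}

Theorem~2.4 of \cite{BBHKSZ12} is stated for even $q$. Its first part is the same as ours. Its second part assumes $\Phi_G(\delta)>1-c_1\lambda^{2q}2^{-c_2q}$, for some absolute constants $c_1,c_2>0$, and bounds the norm by $2/\sqrt\delta$.

Theorem~\ref{thm:main} implies that statement with $c_1=1/32$ and any $c_2>0$. Indeed, for $\lambda>1$ the projector is zero. For $\lambda\le1$ their hypothesis implies ours. It also forces $\delta<1$, since $V$ has expansion zero, and then $\sqrt2\,\delta^{-(q-2)/2q}\le2/\sqrt\delta$.

\subsection{Optimality of the parameters}

The two parts of Theorem~\ref{thm:main} involve the same power of $\delta$, and a union of cliques shows that this power is the right one. The power of $\lambda$ is right as well.

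\begin{proposition}\label{prop:tight}
Let $q\ge3$, let $\lambda\in(0,1/2]$ be rational, and let $\delta=\lambda^q/4$. There are regular graphs $G$ with $\Phi_G(\delta)\ge1-3\lambda^q$ for which $\norm{P_{\ge\lambda}(G)}_{2\to q}$ is arbitrarily large.
\end{proposition}

Both examples are in Section~\ref{sec:tight}. The proof of Theorem~\ref{thm:main} does not use them.

\subsection{Relation to earlier proofs}

The difficulty is in the second part. The proof in \cite[Section~8]{BBHKSZ12} first invokes a local Cheeger inequality of Steurer \cite{Ste10} to turn expansion into a bound on collision probabilities. It then sorts the large values of an extremal function into geometric scales and greedily selects some of the scales. For each selected scale it finds a larger set on which a second function is large, and finally it controls the overlaps among these sets. We keep the two functions and dispense with all of these steps.

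Barak \cite{Bar14} asked for a simpler argument. Hopkins and Li \cite{HL19} gave a simpler route to the hardness consequence for the $2\to4$ norm, through a Cheeger-style rounding. Compared with \cite{BBHKSZ12}, their rounding loses a factor of $\log(1/\delta)$ in the size of the set. Our proof has no such loss and covers every $q$.

A preprint of Jalan \cite{Jal23} proposes a short proof by duality. It relies on the assertion that an orthogonal projector contracts every $p$-norm, which fails in general for $p\ne2$. The resulting statement \cite[Proposition~3.8]{Jal23} is that $\Phi_G(\delta)>1-100\lambda^4$ bounds every $2\to q$ norm of $P_{\ge\lambda}(G)$ by $1/\sqrt\delta$. Proposition~\ref{prop:tight}, with $q=6$ and $\lambda$ small, contradicts this for any positive constant in place of $100$.

\section{Overview of the proof}

\subsection{Passing from the $q$-norm to the $2$-norm}

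Suppose first that $f$ is a single eigenfunction, with $Gf=\lambda f$. By Jensen's inequality, the function $F=|f|^{q/2}$ satisfies $GF\ge\lambda^{q/2}F$ at every vertex. If $\norm f_q$ is much larger than $\norm f_2$, then most of $\E F^2=\E|f|^q$ comes from a small set. But in a small-set expander, the restriction of $GF$ to a small set has $2$-norm much smaller than $\norm F_2$. These three facts are incompatible.

A general function $f$ in the top eigenspace satisfies $Gg=\lambda f$ for another function $g$ in that space. The same argument works provided that $\norm g_q\le\norm f_q$, and this holds when $f$ is extremal.

The choice of $f$ and $g$, and the truncation of $f$ at height about $1/\sqrt\delta$, are taken from \cite{BBHKSZ12}. Combining level sets with Cauchy--Schwarz is the classical proof of Cheeger's inequality for graphs \cite{Dod84,Alo86}; here it does the job of Steurer's inequality. Passing to $|f|^{q/2}$ in order to use a $2$-norm estimate is familiar from Moser iteration \cite{Mos60}. Our contribution is the observation that this step makes the analysis of separate scales unnecessary.

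\subsection{Definitions and Notation}

Throughout, $(x,y)$ is a uniformly random directed edge of $G$. Each endpoint is uniform on $V$, and $Gh(x)=\E[h(y)\mid x]$. We write $\langle f,g\rangle=\E fg$, and $\one_S$ for the indicator of $S$.

\section{From small-set expansion to the 2-to-$q$ norm}

This section proves the second part of Theorem~\ref{thm:main}. The first part is standard and is proved in Appendix~\ref{app:easy}. Set $\eta=\lambda^q/32$. The hypothesis says that
\begin{equation}\label{eq:sse}
\Pr[x\in U,\ y\in U]\le\eta\,\mu(U)\qquad\text{whenever }\mu(U)\le\delta .
\end{equation}
We use it through the following lemma.

\begin{lemma}\label{lem:min}
Assume \eqref{eq:sse}. If $a,b\colon V\to[0,\infty)$ and the support of $a$ has measure at most $\delta/2$, then
\[
\E\min\{a(x),b(y)\}\le2\eta\,(\E a+\E b).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2), given Lemma~\ref{lem:min}]
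Let $W$ be the image of $P_{\ge\lambda}(G)$. Choose $f\in W$ with $\norm f_2\le1$ maximizing $M=\E|f|^q$. The eigenvalues of $G$ on $W$ are at least $\lambda$, so there is $g\in W$ with $Gg=\lambda f$ and $\norm g_2\le1$. Define
\[
a=|f|^q\,\one_{\{f^2>2/\delta\}},\qquad b=|g|^q .
\]
Then $\E a\le M$, and $\E b\le M$ by maximality. By Markov's inequality, the support of $a$ has measure at most $\delta/2$.

Since $q/2\ge1$, Jensen's inequality gives
\[
\lambda^{q/2}\sqrt{a(x)}\le|Gg(x)|^{q/2}\le\E\bigl[\sqrt{b(y)}\bigm|x\bigr].
\]
Multiply by $\sqrt{a(x)}$, average over $x$, and square. The product of two numbers is their minimum times their maximum, so Cauchy--Schwarz and Lemma~\ref{lem:min} give
\[
\lambda^q(\E a)^2\le\Bigl(\E\sqrt{a(x)b(y)}\Bigr)^2
\le\E\min\{a(x),b(y)\}\cdot\E\max\{a(x),b(y)\}\le4\eta M\cdot2M .
\]
As $8\eta=\lambda^q/4$, this says that $\E a\le M/2$. Hence
\[
M/2\le M-\E a=\E\bigl[|f|^q\,\one_{\{f^2\le2/\delta\}}\bigr]\le(2/\delta)^{(q-2)/2}\,\E f^2\le(2/\delta)^{(q-2)/2},
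\]
and so $\norm{P_{\ge\lambda}(G)}_{2\to q}=M^{1/q}\le\sqrt2\,\delta^{-(q-2)/2q}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:min}]
Let $S,T\subseteq V$ with $0<\mu(S)\le\delta/2$. Cut $T$ into at most $1+|T|/|S|$ pieces, each of size at most $|S|$. For each piece $T'$, applying \eqref{eq:sse} to $S\cup T'$ gives $\Pr[x\in S,\ y\in T']\le2\eta\,\mu(S)$. Summing over the pieces,
\[
\Pr[x\in S,\ y\in T]\le2\eta\,(\mu(S)+\mu(T)),
\]
and this also holds for $S=\emptyset$. Take $S=\{a>t\}$ and $T=\{b>t\}$, so that the left side is $\Pr[\min\{a(x),b(y)\}>t]$, and integrate over $t>0$.
\end{proof}

\section{Tight instances}\label{sec:tight}

\subsection{The dependence on $\delta$}

Fix $\lambda\in(0,1]$ and $q$, let $\delta$ be small, and put $m=\lfloor\lambda^q/(32\delta)\rfloor$. Let $G$ consist of $m$ disjoint cliques of equal size, with loops. Every entry of $G$ is at most $m/|V|$, so $\Phi_G(\delta)\ge1-m\delta\ge1-\lambda^q/32$. The indicator of one clique has eigenvalue $1$. Therefore
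\[
\norm{P_{\ge\lambda}(G)}_{2\to q}\ge m^{(q-2)/2q}=\Omega_{\lambda,q}\bigl(\delta^{-(q-2)/2q}\bigr).
\]

\subsection{Proof of Proposition~\ref{prop:tight}}

We adapt the classical radial eigenfunctions of a regular tree to a finite graph. Let $d=\lceil\lambda^{-q}\rceil-1$ and $w=1/(d+1)$. The assumptions on $q$ and $\lambda$ give
\[
w\le\lambda^q\qquad\text{and}\qquad d\lambda^q<1<d\lambda^2 .
\]
Put $\sigma=1/(d\lambda)<\lambda$ and $\varphi_r=\lambda^{r+1}-\sigma^{r+1}$. Then $\varphi_{-1}=0$. For $r\ge0$ we have $0<\varphi_r\le\lambda^r$ and
\begin{equation}\label{eq:rec}
w\varphi_{r-1}+wd\,\varphi_{r+1}=\lambda'\varphi_r,
\qquad\text{where }\lambda'=wd(\lambda+\sigma)=\frac{d\lambda+1/\lambda}{d+1}\ge\lambda .
\end{equation}
Fix $R\ge1$ and let $\theta=\varphi_{R+1}/\varphi_R$. By \eqref{eq:rec}, $0<\theta\le\lambda+\sigma<1$.

\paragraph{The graph.}
Take two complete $d$-ary trees of depth $R$, and let $s(v)=\pm1$ indicate which tree contains $v$. The total number $n$ of vertices lies between $2d^R$ and $4d^R$. Define
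\[
G_{uv}=\begin{cases}
w&\text{if $uv$ is a tree edge},\\
w/2&\text{if $u,v$ are roots (possibly equal)},\\
wd\,\bigl(1+\theta s(u)s(v)\bigr)/(2d^R)&\text{if $u,v$ are leaves (possibly equal)},\\
0&\text{otherwise}.
\end{cases}
\]
This matrix is symmetric, stochastic and rational, so it is the random-walk matrix of a regular multigraph.

\paragraph{Expansion.}
Let $\mu(S)\le\delta$ and consider $\sum_{u,v\in S}G_{uv}$. Charge both directions of each tree edge to the child, and each entry $G_{uv}$ between roots to $u$. No vertex is charged more than $2w$. Each entry between leaves is at most $d^{-R}\le4/n$. The sum is therefore at most $(2w+4\delta)|S|\le3\lambda^q|S|$, which gives $\Phi_G(\delta)\ge1-3\lambda^q$.

\paragraph{The norm.}
Let $f(v)=s(v)\varphi_r$ for $v$ at depth $r$. At a root, the two entries between roots cancel in $Gf$. At a leaf $v$, the entries between leaves contribute $wd\,\theta\varphi_Rs(v)=wd\,\varphi_{R+1}s(v)$. So \eqref{eq:rec} gives $Gf=\lambda'f$ at every vertex. With implied constants independent of $R$,
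\[
\norm f_2^2\le d^{-R}\sum_{r=0}^R(d\lambda^2)^r=O(\lambda^{2R}),
\qquad
\norm f_q^q\ge\frac{2\varphi_0^q}{n}=\Omega(d^{-R}).
\]
Hence $\norm f_q^q/\norm f_2^q=\Omega\bigl((d\lambda^q)^{-R}\bigr)$, which tends to infinity with $R$.\qed

\section*{Conclusions}

The implication from small-set expansion to a $2\to q$ bound reduces to a single $2$-norm estimate, applied to $q/2$-th powers. For $q\ge3$ and small $\lambda$, the expansion needed for a dimension-free bound is $1-\Theta(\lambda^q)$. We have not determined the best constant, which lies between $1/32$ and $3$.

\appendix

\section{From the 2-to-$q$ norm to small-set expansion}\label{app:easy}

Here is the usual proof of the first part of Theorem~\ref{thm:main}; compare \cite[Appendix~B]{BBHKSZ12}. Let $K=\norm{P_{\ge\lambda}(G)}_{2\to q}$, let $0<\mu(S)\le\delta$, and put $h=P_{\ge\lambda}(G)\one_S$. By H\"older's inequality,
\[
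\norm h_2^2=\langle\one_S,h\rangle\le\mu(S)^{1-1/q}\norm h_q\le K\mu(S)^{1-1/q}\norm h_2 .
\]
Thus $\norm h_2^2\le K^2\delta^{1-2/q}\mu(S)\le\varepsilon^2\mu(S)$. The function $\one_S-h$ lies in the span of the eigenfunctions with eigenvalue below $\lambda$, so
\[
\Pr[x\in S,\ y\in S]=\langle\one_S,G\one_S\rangle\le\norm h_2^2+\lambda\norm{\one_S-h}_2^2\le(\varepsilon^2+\lambda)\,\mu(S).
\]
Dividing by $\mu(S)$ gives $\Phi_G(\delta)\ge1-\lambda-\varepsilon^2$.\qed

\begin{thebibliography}{BBHKSZ12}

\bibitem[Alo86]{Alo86}
N.~Alon. Eigenvalues and expanders. \emph{Combinatorica} 6 (1986), 83--96.

\bibitem[Bar14]{Bar14}
B.~Barak. \emph{Sum of squares upper bounds, lower bounds, and open questions}. Lecture notes, 2014.

\bibitem[BBHKSZ12]{BBHKSZ12}
B.~Barak, F.~G.~S.~L.~Brand\~ao, A.~W.~Harrow, J.~Kelner, D.~Steurer and Y.~Zhou. Hypercontractivity, sum-of-squares proofs, and their applications. \emph{STOC} 2012. arXiv:1205.4484.

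\bibitem[Dod84]{Dod84}
J.~Dodziuk. Difference equations, isoperimetric inequality and transience of certain random walks. \emph{Trans. Amer. Math. Soc.} 284 (1984), 787--794.

\bibitem[HL19]{HL19}
S.~B.~Hopkins and J.~Li. How hard is robust mean estimation? \emph{COLT} 2019. arXiv:1903.07870.

\bibitem[Jal23]{Jal23}
A.~Jalan. A Cheeger inequality for small set expansion. arXiv:2304.07612, 2023.

\bibitem[KV05]{KV05}
S.~Khot and N.~K.~Vishnoi. The unique games conjecture, integrality gap for cut problems and embeddability of negative type metrics into $\ell_1$. \emph{FOCS} 2005.

\bibitem[Mos60]{Mos60}
J.~Moser. A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations. \emph{Comm. Pure Appl. Math.} 13 (1960), 457--468.

\bibitem[RS10]{RS10}
P.~Raghavendra and D.~Steurer. Graph expansion and the unique games conjecture. \emph{STOC} 2010.

\bibitem[Ste10]{Ste10}
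D.~Steurer. Subexponential algorithms for $d$-to-$1$ two-prover games and for certifying almost perfect expansion. Manuscript, 2010.

\end{thebibliography}

\end{document}
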